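\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Hex}{\operatorname{Hex}}
\newcommand{\ex}{\mathrm{ex}}

\title{Exact Completion of Path Categories via Definable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Moerdijk proved that the exact completion of the homotopy category of a path category is the homotopy category of another path category. We give a short proof of this theorem from the axioms. It replaces each fibration by its image in the category of presheaves. Both exactness and the new path category structure then reduce to facts about equivalence relations on sets, and they hold for any clan. The weak equivalences of the original category enter only at the end, to show that homotopy is the least equivalence relation which is the image of a fibration.
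\end{abstract}

\maketitle

\section{Introduction}

A ``definable set'' in this paper is the collection of all maps that factor through a given fibration. We use this notion to simplify the proof of the main theorem of van den Berg and Moerdijk \cite{BM}. Their theorem concerns path categories, which are essentially Brown's categories of fibrant objects \cite{Brown} in which all acyclic fibrations split. From a path category $\C$ they build a category $\Ex(\C)$ of homotopy equivalence relations, with its own fibrations and weak equivalences, and a quotient $\Hex(\C)$ of it, called the homotopy exact completion. The definitions are recalled below. The result combines Theorem 3.11, Theorem 3.14 and Proposition 3.18 of \cite{BM}.

\begin{main}
Let $\C$ be a path category.
\begin{enumerate}
\item[(i)] The category $\Hex(\C)$ is exact.
\item[(ii)] The category $\Ex(\C)$ is a path category, and its homotopy category is $\Hex(\C)$.
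\item[(iii)] The category $\Ho(\C)$ has weak finite limits, and $\Hex(\C)$ is equivalent to its exact completion $\Ho(\C)_\ex$ in the sense of Carboni and Vitale \cite{CV}. Under this equivalence the functor $X \mapsto (X, PX)$ corresponds to the canonical embedding of $\Ho(\C)$.
\end{enumerate}
\end{main}

The original proof of exactness takes place inside $\Hex(\C)$. It describes pullbacks, monomorphisms and covers, and checks that covers are stable. Before forming a quotient it replaces the equivalence relation by a fibration, using that weak equivalences are homotopy equivalences. Part (iii) is then deduced from the theorem that an exact category is the completion of any of its projective covers \cite[Theorem 16]{CV}. A second comparison, sketched in \cite[Proposition 3.20]{BM}, uses lifting up to homotopy instead. We need neither this replacement, nor the theorem on projective covers, nor lifting up to homotopy.

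The paper is arranged as follows. Section 2 gives the axioms and shows that definable sets are closed under substitution, intersection and projection. In Section 3 we regard an object of $\Ex(\C)$ as an object of $\C$ with a definable equivalence relation, and send it to the quotient presheaf. This embeds $\Hex(\C)$ in presheaves, from which it inherits exactness. It also turns the weak equivalences into the maps that are bijective on equivalence classes, and the extra condition on fibrations into the requirement that classes be mapped onto classes. Parts (i) and (ii) follow without any use of the weak equivalences of $\C$, so we obtain them for all clans. In Section 4 we show that homotopy is the least definable equivalence relation. It follows that $\Hex(\C)$ and $\Ho(\C)_\ex$ have the same description, which is part (iii). Apart from elementary facts about presheaves, everything we use is proved here.

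Several ingredients have earlier sources. The constructions of pullbacks and path objects in $\Ex(\C)$ are those of \cite{BM}, where generalised elements are also used, and Lemma \ref{dense} is a form of their Lemma 2.9, proved as they do by means of Brown's factorisation. The relations that a fibration induces on hom-sets are considered in \cite[Section 2]{vdB}. Exact completions of categories with weak limits were presented as categories of presheaves by Hu and Tholen \cite{HT}. Treating a completion through the logic of an indexed poset is the method of Maietti and Rosolini \cite{MR}. Closest to our proof of (ii) is the work of Frey \cite{Frey}, who builds a category of fibrant objects from partial equivalence relations, using logical conditions analogous to those of Lemma \ref{dictionary}. His base category has all finite limits, which a path category need not have. Our contribution is the arrangement of the argument around definable sets, which separates the homotopy theory from the rest and leaves very little of it.

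\section{Path categories}

\subsection{Axioms}
We divide the axioms of \cite[Definition 2.2]{BM} into two groups, according to whether they mention weak equivalences. The term ``clan'' is Joyal's \cite{Joyal}.

\begin{defi}
A \emph{clan} is a category with a class of maps, called \emph{fibrations}, such that:
\begin{enumerate}
\item[(C1)] Isomorphisms and composites of fibrations are fibrations.
\item[(C2)] Fibrations can be pulled back along all maps, and the results are fibrations.
\item[(C3)] There is a terminal object $1$, and all maps $X \to 1$ are fibrations.
\end{enumerate}
A \emph{path category} is a clan with a second class of maps, called \emph{weak equivalences}, subject to the following axioms. A fibration is \emph{acyclic} if it is a weak equivalence.
\begin{enumerate}
\item[(P1)] Isomorphisms are weak equivalences. If $gf$ and $hg$ are weak equivalences, then so are $f$, $g$, $h$ and $hgf$.
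\item[(P2)] Acyclic fibrations are stable under pullback.
\item[(P3)] Acyclic fibrations have sections.
\item[(P4)] Each $X$ has a \emph{path object}: a weak equivalence $r: X \to PX$ and a fibration $(s,t): PX \to X \times X$ with $sr = tr = 1$.
\end{enumerate}
\end{defi}

A clan has finite products, and product projections are fibrations. Taking one of the maps in (P1) to be an identity shows that weak equivalences satisfy 2-out-of-3. In particular, $s$ and $t$ are acyclic fibrations.

Maps $f, g: I \to X$ in a path category are \emph{homotopic}, written $f \simeq g$, if $(f,g)$ factors through $(s,t)$ for some path object on $X$. The \emph{homotopy category} $\Ho(\C)$ is the quotient of $\C$ by this relation, which is a congruence by Lemma \ref{least} below.

\subsection{Definable sets}
Let $\C$ be a clan. We identify an object $X$ with the presheaf it represents. Thus an \emph{element} of $X$ at \emph{stage} $I$ is a map $x: I \to X$, and its \emph{restrictions} are the composites $xu$. Finite limits, images and quotients of presheaves are computed stage by stage. A statement about elements is meant to hold at every stage, with all its variables, including the existentially quantified ones, taken at that stage. Size plays no part: if $\C$ is large, let presheaves take values in a larger universe.

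\begin{defi}
A subpresheaf $U \subseteq X$ is \emph{definable} if it is the image of a fibration $p: E \to X$. This means that $x \in U$ if and only if $x = pu$ for some element $u$ of $E$.
\end{defi}

\begin{lemm}\label{definable}
Definable sets are closed under inverse images along maps of $\C$, finite intersections, and images along projections $X \times Y \to X$.
\end{lemm}
\begin{proof}
The inverse image along $f$ of the image of $p$ is the image of the pullback of $p$ along $f$. The whole of $X$ is the image of $1_X$, and the intersection of the images of $E \to X$ and $E' \to X$ is the image of $E \times_X E' \to X$. For the last claim, compose with the projection, which is a fibration.
\end{proof}

So any condition built from definable ones by substitution, ``and'' and ``there exists'' is definable. We use this without further comment.

\section{Homotopy exact completion}

In this section $\C$ is an arbitrary clan.

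\subsection{Definition}
We begin with the definitions of \cite[Section 3]{BM}, which make sense in this generality. Given a fibration $\rho = (\rho_1, \rho_2): R \to X \times X$, write $x \sim x'$ if $(x,x')$ lies in its image. Let $q_1, q_2: R \times_X R \to R$ be the universal pair with $\rho_2 q_1 = \rho_1 q_2$. One calls $\rho$ a \emph{homotopy equivalence relation} if the three maps
\[ (1_X, 1_X), \qquad (\rho_2, \rho_1), \qquad (\rho_1 q_1, \rho_2 q_2) \]
factor through $\rho$. These conditions are instances of reflexivity, symmetry and transitivity for $\sim$, and all other instances are restrictions of them. Hence $\rho$ is a homotopy equivalence relation precisely when $\sim$ is an equivalence relation at every stage. In particular, every definable equivalence relation on $X$ comes from some homotopy equivalence relation.

\begin{defi}
The objects of $\Ex(\C)$ are the homotopy equivalence relations $(X, \rho: R \to X \times X)$. A morphism from $(X, \rho)$ to $(Y, \sigma: S \to Y \times Y)$ is a map $f: X \to Y$ such that $(f\rho_1, f\rho_2)$ factors through $\sigma$. Such a morphism is:
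\begin{enumerate}
\item[(a)] a \emph{weak equivalence} if there is a morphism $g$ in the other direction with $gf \sim 1_X$ and $fg \sim 1_Y$;
\item[(b)] a \emph{fibration} if it is one in $\C$ and there is a map $\nabla: X \times_Y S \to R$ with $\rho_1 \nabla = p_1$ and $f \rho_2 \nabla = \sigma_2 p_2$, where $p_1, p_2$ is the universal pair with $fp_1 = \sigma_1 p_2$.
\end{enumerate}
The category $\Hex(\C)$ is obtained from $\Ex(\C)$ by identifying parallel morphisms $f, g$ when $f \sim g$.
\end{defi}

We usually write just $X$ for an object of $\Ex(\C)$. We write $[x]$ for the equivalence class of an element $x$, and $QX$ for the presheaf $X/{\sim}$ of equivalence classes.

\begin{lemm}\label{dictionary}
Let $X$ and $Y$ be objects of $\Ex(\C)$.
\begin{enumerate}
\item[(i)] A map $f: X \to Y$ in $\C$ is a morphism if and only if it preserves $\sim$. It then induces a map $Qf: QX \to QY$.
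\item[(ii)] The functor $Q$ is full, and $Qf = Qg$ if and only if $f \sim g$. Hence $\sim$ is a congruence, $Q$ induces a full and faithful functor from $\Hex(\C)$ to presheaves, and $f$ is a weak equivalence if and only if $Qf$ is invertible.
\item[(iii)] A morphism $f$ is a fibration if and only if it is a fibration in $\C$ and maps each class onto a class. The latter means that whenever $fx \sim y$, there is an $x' \sim x$ with $fx' = y$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) The definition says that $f\rho_1 \sim f\rho_2$, and the related pairs of $X$ are exactly the restrictions of $(\rho_1, \rho_2)$.

(ii) Given $\alpha: QX \to QY$, choose $f: X \to Y$ with $\alpha[1_X] = [f]$. By naturality, $\alpha[x] = [fx]$ for all $x$. So $f$ preserves $\sim$ and $Qf = \alpha$. The same formula shows that $Qf$ and $[f]$ determine each other.

(iii) If $\nabla$ exists and $(fx, y) = \sigma v$, take $x' = \rho_2 \nabla(x,v)$. Conversely, the condition applied to $fp_1 \sim \sigma_2 p_2$ gives an $x'$ with $p_1 \sim x'$ and $fx' = \sigma_2 p_2$. Any lift of $(p_1, x')$ through $\rho$ serves as $\nabla$.
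\end{proof}

\subsection{Exactness}
A \emph{cover} is a map that factors through no proper subobject of its codomain. A category with finite limits is \emph{exact} if each map is a cover followed by a monomorphism, covers are stable under pullback, and each equivalence relation is the kernel pair of a cover.

\begin{theo}\label{exact}
For any clan $\C$, the category $\Hex(\C)$ is exact.
\end{theo}
\begin{proof}
By Lemma \ref{dictionary}(ii), $\Hex(\C)$ is equivalent to the full subcategory $\E$ of presheaves isomorphic to some $QX$. We show that $\E$ is closed under finite limits and under quotients of equivalence relations.

\emph{Finite limits.} The terminal presheaf is $Q1$. The componentwise relation on $X \times Y$ is definable, and for it $Q(X \times Y) = QX \times QY$. Given morphisms $f, g: X \to Y$, the set $\{x : fx \sim gx\}$ is definable, so it is the image of a fibration $p: E \to X$. Declare $u \sim u'$ in $E$ when $pu \sim pu'$. Then $Qp$ is injective, and its image is the equaliser of $Qf$ and $Qg$.

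\emph{Quotients.} Let $A \subseteq QX \times QX$ be an equivalence relation with $A \in \E$. Since $Q$ is full, $A$ is the image of a map $(Qf, Qg): QZ \to QX \times QX$. Therefore
\[ ([x],[x']) \in A \quad \Longleftrightarrow \quad \exists z \, (x \sim fz \text{ and } x' \sim gz). \]
This is a definable equivalence relation on $X$, and the quotient of $X$ by it is $QX/A$. So $QX/A \in \E$.

Since $\E$ is closed under finite limits, its monomorphisms and equivalence relations are also such in presheaves. The image of a map in $\E$ is the quotient by its kernel pair, so it lies in $\E$. Hence the covers in $\E$ are the stagewise surjections, and the three requirements hold in $\E$ because they hold for sets.
\end{proof}

\subsection{The path category structure}
Lemma \ref{dictionary} also reduces the axioms for $\Ex(\C)$ to statements about equivalence classes.

\begin{theo}\label{path}
For any clan $\C$, the category $\Ex(\C)$ is a path category, and its homotopy category is $\Hex(\C)$.
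\end{theo}
\begin{proof}
(C1), (C3) and (P1). The property of mapping classes onto classes holds for isomorphisms of $\Ex(\C)$ and is preserved by composition. It also holds for the maps to $1$, which is terminal when given its only equivalence relation. Axiom (P1) holds because the weak equivalences are the maps that $Q$ inverts.

(C2) and (P2). Let $f: X \to Y$ be a fibration and $g: Z \to Y$ a morphism. Give $W = X \times_Y Z$ the componentwise relation, which is definable. A map into $W$ preserves $\sim$ exactly when its components do, so $W$ is the pullback in $\Ex(\C)$. Since $f$ is a fibration,
\begin{equation}\label{adjust}
\text{if } fx \sim gz, \text{ then there is an } x' \sim x \text{ with } (x',z) \in W.
\end{equation}
If $(x,z) \in W$ and $z \sim z'$, then \eqref{adjust} applied to $x$ and $z'$ gives an element $(x',z') \sim (x,z)$ of $W$. So $W \to Z$ is a fibration. Moreover, the map $QW \to QX \times_{QY} QZ$ is injective by construction and surjective by \eqref{adjust}. So if $Qf$ is invertible, then so is $QW \to QZ$.

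(P3). Let $f: X \to Y$ be an acyclic fibration. It meets every class of $Y$ and maps classes onto classes, so it is surjective on elements. In particular, $fa = 1_Y$ for some $a: Y \to X$. If $y \sim y'$, then $fay \sim fay'$, so $ay \sim ay'$ because $Qf$ is injective. Thus $a$ is a morphism.

(P4). Given $(X, \rho: R \to X \times X)$, choose $e: X \to R$ with $\rho e = (1,1)$. Declare $u \sim u'$ in $R$ when $\rho_1 u \sim \rho_1 u'$. Then $e$ and $\rho_1$ are morphisms, and $Q\rho_1$ is injective with section $Qe$. So $Qe$ is invertible. The classes of $R$ are the sets $\rho_1^{-1}(c)$, where $c$ is a class of $X$, and $\rho$ maps $\rho_1^{-1}(c)$ onto the class $c \times c$ of $X \times X$. So $\rho$ is a morphism and a fibration, and $(e, \rho)$ is a path object.

It remains to identify the homotopy relation on morphisms $f, g: Z \to X$. If $f \sim g$, write $(f,g) = \rho h$. Then $h$ preserves $\sim$ because $\rho_1 h = f$ does, so $h$ is a homotopy. Conversely, any path object in $\Ex(\C)$ satisfies $Qs = (Qr)^{-1} = Qt$. So if $f$ and $g$ are homotopic, then $Qf = Qg$, that is, $f \sim g$.
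\end{proof}

\section{Comparison with the exact completion}

From now on $\C$ is a path category.

\subsection{Homotopy}
We need one property of weak equivalences.

\begin{lemm}\label{dense}
If a definable set $U \subseteq W$ contains a weak equivalence $w: Z \to W$, then $U = W$.
\end{lemm}
\begin{proof}
Let $U$ be the image of a fibration $p: E \to W$, and write $w = pk$. Form the pullback
\[ \xymatrix{ F \ar[r] \ar[d]_{(\pi, q)} & PE \ar[d]^{(s,t)} \\ Z \times E \ar[r]_{k \times 1} & E \times E. } \]
Then $q$ is a fibration. The map $\pi$ is the pullback of $s$ along $k$, so it is acyclic, and its section $j = (1, rk)$ is a weak equivalence. Since $pqj = pk = w$, the fibration $pq$ is acyclic and has a section. Hence $1_W \in U$, and so $U = W$.
\end{proof}

\begin{lemm}\label{least}
On each object $X$, homotopy is the least reflexive definable relation, and it is the image of any path object. It is an equivalence relation and is preserved by every map, so it is a congruence on $\C$.
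\end{lemm}
\begin{proof}
Take any path object $PX$. If $B$ is a reflexive definable relation on $X$, then the definable set $\{h : (sh, th) \in B\}$ contains $r$, so it is all of $PX$ by Lemma \ref{dense}. Thus the image of $(s,t)$ is the least reflexive definable relation. In particular it does not depend on $PX$, and so it equals $\simeq$.

Taking for $B$ the relation ``$x' \simeq x$'' proves symmetry. Taking ``$fx \simeq fx'$'' proves that each map $f$ preserves $\simeq$. For transitivity, let $W$ be the object of pairs $(h,h')$ in $PX$ with $th = sh'$. The first projection $W \to PX$ is a pullback of $s$ and sends $(r,r)$ to $r$, so $(r,r): X \to W$ is a weak equivalence. It lies in the definable set $\{(h,h') : sh \simeq th'\}$, which is therefore all of $W$.
\end{proof}

It follows that $X \mapsto (X, PX)$ defines a functor $i: \Ho(\C) \to \Hex(\C)$. It also follows that $x \simeq x'$ implies $x \sim x'$ in every object of $\Ex(\C)$. We write $\bar f$ for the homotopy class of $f$.

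\subsection{The equivalence}
We recall the definition from \cite{CV} (see also \cite[Section 2]{Emm}). Let $\D$ be a category with weak finite limits, meaning that each finite diagram has a cone through which all others factor, not necessarily uniquely. Given $a_1, a_2: A \to X$ in $\D$, call $x, x': I \to X$ \emph{related} if $x = a_1 z$ and $x' = a_2 z$ for some $z: I \to A$. The pair $(a_1, a_2)$ is a \emph{pseudo-equivalence relation} if this is an equivalence relation for every $I$. As in Section 3.1, this amounts to the existence of maps witnessing reflexivity, symmetry and transitivity, the last one now being defined on a weak pullback.

The objects of the \emph{exact completion} $\D_\ex$ are the pseudo-equivalence relations. A morphism from one on $X$ to one on $Y$ is a map $f: X \to Y$ for which $fa_1$ and $fa_2$ are related, or equivalently, a map that preserves relatedness. Two such maps are identified if they are related. The canonical embedding $\Gamma: \D \to \D_\ex$ sends $X$ to $(1_X, 1_X)$.

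\begin{theo}\label{comparison}
The category $\Ho(\C)$ has weak finite limits, and there is an equivalence $K: \Hex(\C) \to \Ho(\C)_\ex$ with $Ki \cong \Gamma$.
\end{theo}
\begin{proof}
Consider a finite diagram in $\Ho(\C)$ with objects $X_j$ and arrows $\bar f_\alpha: X_j \to X_k$. The tuples $(x_j)$ with $f_\alpha x_j \simeq x_k$ for all $\alpha$ form a definable subset of $\prod_j X_j$. Any fibration with this image gives a cone in $\Ho(\C)$ through which every cone factors.

For maps $a_1, a_2: A \to X$ in $\C$, the classes $\bar x$ and $\bar x'$ are related by $(\bar a_1, \bar a_2)$ exactly when
\begin{equation}\label{related}
\exists z \, (x \simeq a_1 z \text{ and } x' \simeq a_2 z).
\end{equation}
If $(a_1, a_2) = \rho$ is an object of $\Ex(\C)$, then \eqref{related} is equivalent to $x \sim x'$. Indeed, it clearly follows from $x \sim x'$, and it implies $x \sim \rho_1 z \sim \rho_2 z \sim x'$ by Lemma \ref{least}. Hence $K(X, \rho) = (\bar\rho_1, \bar\rho_2)$ is a pseudo-equivalence relation. For the same reason, $f$ preserves $\sim$ if and only if $\bar f$ preserves relatedness, and $f \sim g$ if and only if $\bar f$ and $\bar g$ are related. So $Kf = \bar f$ defines a full and faithful functor.

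If $(\bar a_1, \bar a_2)$ is any pseudo-equivalence relation on $X$, then \eqref{related} is a definable equivalence relation, so it comes from an object $(X, \rho)$. Then $K(X, \rho)$ and $(\bar a_1, \bar a_2)$ relate the same elements, and $\bar 1_X$ is an isomorphism between them. Thus $K$ is an equivalence. Finally, both $KiX$ and $\Gamma X$ relate $\bar x$ to $\bar x'$ exactly when $\bar x = \bar x'$, so the maps $\bar 1_X$ form a natural isomorphism $Ki \cong \Gamma$.
\end{proof}

Theorems \ref{exact}, \ref{path} and \ref{comparison} together prove the Main Theorem.

\begin{rema}
Theorems \ref{path} and \ref{comparison} do not depend on Theorem \ref{exact}. The presentation of $\Ho(\C)_\ex$ as the homotopy category of $\Ex(\C)$ is therefore obtained without proving exactness of either category. Also, axiom (P1) for $\C$ was used only through 2-out-of-3.
\end{rema}

\end{document}
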